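\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\1}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
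\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bfseries\large Optimal estimation of the offspring mean of subcritical\\[2mm]
Galton--Watson processes with heavy-tailed immigration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how accurately the offspring mean of a subcritical strongly stationary
Galton--Watson process with heavy-tailed immigration can be estimated from $n$ generation sizes.
For immigration with tail index $\alpha\in(1,2)$ and offspring with a bounded moment of order
$\beta>1$, we find the minimax rate for every pair $(\alpha,\beta)$.
It is $n^{-1/2}$ if and only if $\beta>1+\alpha$, and in this range a single estimator,
which uses no knowledge of either distribution, is asymptotically normal.
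For $\beta=2$ the rate is $n^{-1/(\alpha(3-\alpha))}$, so the rate $n^{-1/(2\alpha)}$ of
conditional least squares is never optimal.
If no regularity is imposed on the immigration, the minimax rate is $n^{-2(\beta-1)/(3\beta-1)}$
for $\beta<3$, and $n^{-1/2}$ up to a logarithmic factor for $\beta\geq3$.
The proofs use a multilevel regression for conditional Laplace transforms.
\end{abstract}

\section{Introduction}

The basic statistical problem for a Galton--Watson process with immigration is to recover the
offspring mean from the generation sizes, when newborns cannot be told apart from immigrants.
For light tails its solution is classical.
In the subcritical case, least squares type estimators are asymptotically normal with errors of
order $n^{-1/2}$, see Heyde and Seneta \cite{HS}, Klimko and Nelson \cite{KN}, and
Wei and Winnicki \cite{WW}.
For immigration with infinite variance, Barczy, Basrak, Kevei, Pap and Planini\'c \cite{BBKPP}
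showed that the Conditional Least Squares (CLS) estimator converges more slowly.
This leaves open whether the loss is due to the estimator or to the model.
Here we answer this question by finding the optimal rates.

Let $\{A,A_j^{(i)}:j\in\NN,\,i\in\ZZ\}$ and $\{B,B_i:i\in\ZZ\}$ be two independent families of
i.i.d.\ nonnegative integer-valued random variables, with $\mu_A:=\ex[A]\in(0,1)$ and
$\ex[B^\delta]<\infty$ for some $\delta\in(0,1]$.
We observe $X_0,\dots,X_n$ from the strongly stationary solution of
\begin{equation}\label{GWI}
 X_i=\sum_{j=1}^{X_{i-1}}A_j^{(i)}+B_i,\qquad i\in\ZZ .
\end{equation}
Thus $X_i$ counts the descendants at time $i$ of all immigrants who arrived up to time $i$,
cf.\ Basrak et al.\ \cite{BKP}.
As a function of an i.i.d.\ sequence, the process is ergodic.
We put $\mu_B:=\ex[B]$ and $\sigma_A^2:=\Var(A)$, and write $X$ for a variable with the law of $X_0$.

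We first recall the closest earlier result.
Suppose that $\sigma_A^2<\infty$, that $B$ is regularly varying with tail index $\alpha\in(1,2)$,
and that $\mu_B$ is known.
By \cite[Theorem 5.1]{BBKPP}, the error of the CLS estimator, multiplied by $\sqrt{a_n}$ where
$n\pr(X>a_n)\to1$, converges in distribution to a ratio of two dependent stable variables.
Up to a slowly varying factor, this error is therefore of order $n^{-1/(2\alpha)}$.
To our knowledge, the optimal rate has not been identified for this model.

For $\beta>1$ and $M\geq2$, consider the conditions
\begin{equation}\label{condA}
 M^{-1}\leq\mu_A\leq1-M^{-1},\qquad \ex[A^\beta]\leq M .
\end{equation}
We study two classes of pairs of distributions.
\begin{itemize}
 \item[(i)] For $\alpha\in(1,2)$, the class $\cP(\alpha,\beta,M)$ is defined by \eqref{condA} and
  \[ M^{-1}x^{-\alpha}\leq\pr(B>x)\leq Mx^{-\alpha},\qquad x\geq1 . \]
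 \item[(ii)] For $\delta\in(0,1]$, the class $\cQ(\beta,\delta,M)$ is defined by \eqref{condA} and
  \[ \ex[B^\delta]\leq M,\qquad \pr(B\geq1)\geq M^{-1} . \]
\end{itemize}
In the second class the immigration may have an irregular tail, and an infinite mean if $\delta<1$.
We say that a sequence $(r_n)$ is \emph{attainable} on a class if some estimators
$\hmu_n=\hmu_n(X_0,\dots,X_n)$ satisfy the first relation below, and that it is a
\emph{lower bound} if the second one holds for some $c>0$:
\[
 \lim_{t\to\infty}\limsup_{n\to\infty}\,\sup\pr(|\hmu_n-\mu_A|>tr_n)=0,\qquad
 \liminf_{n\to\infty}\,\inf_{\hmu_n}\sup\pr(|\hmu_n-\mu_A|\geq cr_n)\geq\frac14 .
\]
The suprema are taken over the class.
A sequence with both properties is the \emph{minimax rate}.

We prove in Theorem \ref{th:P} that, for large $M$, the minimax rate on $\cP(\alpha,\beta,M)$ is
\begin{equation}\label{rate}
 r_n(\alpha,\beta):=
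 \begin{cases}
  n^{-\frac{\beta-1}{\beta}}, & 1<\beta\leq\alpha,\\[1mm]
  n^{-\frac{\beta-1}{\alpha(1+\beta-\alpha)}}, & \alpha<\beta<1+\alpha,\\[1mm]
  n^{-1/2}(\log n)^{\frac{\alpha-1}{2}}, & \beta=1+\alpha,\\[1mm]
  n^{-1/2}, & \beta>1+\alpha .
 \end{cases}
\end{equation}
Our estimators do not use $\mu_B$, while the lower bounds hold even if the whole law of $B$ is known.
For instance, at $\alpha=3/2$ the CLS rate is $n^{-1/3}$.
The optimal rate is $n^{-4/9}$ under a second offspring moment, and $n^{-1/2}$ under any
moment of order greater than $5/2$.

In the last range of \eqref{rate} we also restore classical inference.
Theorem \ref{th:CLT} gives one explicit estimator, free of tuning constants, for which
\[
 \sqrt n\,(\hmu_n-\mu_A)\dto\cN(0,\tau^2)
\]
whenever $B$ is regularly varying with tail index $\alpha\in(1,2)$ and $\ex[A^\beta]<\infty$ for some
$\beta>1+\alpha$.
A finite third offspring moment is enough for all these $\alpha$.
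We obtain asymptotically exact confidence intervals of length $O_\pr(n^{-1/2})$ as well.
Finally, Theorem \ref{th:Q} shows that the minimax rate on $\cQ(\beta,\delta,M)$ is
$n^{-2(\beta-1)/(3\beta-1)}$ for $\beta<3$, and $n^{-1/2}$ up to a logarithmic factor for
$\beta\geq3$.
So three is exactly the order of the offspring moment needed for nearly parametric accuracy
regardless of the immigration.

The second line of \eqref{rate} has the following heuristic explanation.
Condition \eqref{condA} allows families of size about $J$ to have probability $J^{-\beta}$,
and then they contribute $J^{1-\beta}$ to $\mu_A$.
An immigration of that size has probability about $J^{-\alpha}$, so these families stand out only
in generations with at least $K=J^{\beta-\alpha}$ parents.
The immigration itself supplies such generations, with frequency $K^{-\alpha}$.
Hence about $nK^{1-\alpha}J^{-\beta}$ of the families can be recognized, and this number is of
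order one when $J^{1-\beta}=r_n(\alpha,\beta)$.
The argument also suggests the method: the contribution of each family size to $\mu_A$ should be
estimated from generations of a matching size.

In Section \ref{sec:moments} we show that any immigration produces enough generations of each size.
Section \ref{sec:laplace} treats a single scale, and Section \ref{sec:multi} adds up the scales.
Section \ref{sec:lower} contains the lower bounds, and the main theorems are formulated in
Section \ref{sec:main}.
A variance inequality is proved in Appendix \ref{app:var}.

We point out what is not proved.
We make no claim about the optimality of the constant $\tau^2$.
Apart from Theorem \ref{th:CLT}, the estimators depend on the parameters of the class.
On $\cQ(\beta,\delta,M)$ with $\beta\geq3$, we show that some unbounded correction to $n^{-1/2}$ is
necessary, but we do not find its exact order.

It is instructive to compare \eqref{rate} with related models.
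Its first line is the rate for estimating a mean from i.i.d.\ data with a moment of order
$\beta\leq2$, see Devroye et al.\ \cite{DLLO}.
For linear autoregressions, heavy-tailed innovations make least squares faster than $n^{-1/2}$,
see Davis and Resnick \cite{DR}, whereas in \eqref{GWI} a large regressor also increases the noise.
For Bernoulli offspring and sufficiently light-tailed immigration, Drost et al.\ \cite{DAW}
developed a semiparametric efficiency theory.
Li and Ma \cite{LM} obtained stable limits, with errors of order $n^{-(\alpha-1)/\alpha}$, for
weighted CLS estimators in the $\alpha$-stable Cox--Ingersoll--Ross model.

Several of our tools are borrowed.
Estimating equations based on conditional transforms are standard for affine processes,
see Singleton \cite{Si}.
Our telescoping sum follows the pattern of multilevel Monte Carlo, see Giles \cite{Gi}, and is combined
with Richardson extrapolation.
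The control of a convex minimizer through a third derivative bound is as in Bach \cite{Ba}.
The confidence intervals use the block $t$-statistic of Ibragimov and M\"uller \cite{IM}, and the
lower bounds use Le Cam's two-point method, see Tsybakov \cite{Ts}.

We write $\ex[Y;H]$ for the expectation of $Y$ on the event $H$, and $\cF_i$ for the
$\sigma$-algebra generated by the offspring and immigration variables up to time $i$.
The notation $x\lesssim y$ means $x\leq Cy$, and $x\asymp y$ means $x\lesssim y\lesssim x$.
Constants, including those in $O$ and $o$ terms, depend only on the parameters of the class at hand
and on the numbers $K_*,c_*$ in \eqref{base}.
They never depend on $n$, or on the levels $K$ and $\ell$ introduced below.

\section{Truncated moments of the process}\label{sec:moments}

In Sections \ref{sec:moments}--\ref{sec:multi} the model belongs to $\cQ(\beta,\delta,M)$ with
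$\beta\in(1,3]$, and we put $\beta':=\beta\wedge2$.
This covers all upper bounds, because the classes shrink as $\beta$ grows and
$\cP(\alpha,\beta,M)\subset\cQ(\beta,1,M')$ with $M'=1+M/(\alpha-1)$.

The immigrants of time $-j$ have, given their number, $\mu_A^jB_{-j}$ expected descendants at time $0$.
By subadditivity of $x\mapsto x^\delta$ and Jensen's inequality,
\begin{equation}\label{Xdelta}
 \ex[X^\delta]\leq\sum_{j\geq0}\mu_A^{j\delta}\,\ex[B^\delta]\lesssim1 .
\end{equation}
So we can fix a constant $x_1\geq1$ with $\pr(B>x_1)\leq\pr(X>x_1)\leq1/(2M)$.
Moreover $\pr(A=0)\geq1-\mu_A\geq1/M$, and H\"older's inequality gives $\pr(A\geq1)\gtrsim1$.

Introduce the Laplace exponents
\[
 u(t):=-\log\ex[\ee^{-tA}],\qquad v(t):=-\log\ex[\ee^{-tB}],\qquad t>0 .
\]
For $t\in(0,1]$ we have $0\leq u(t)\leq t$ and $0\leq v(t)\lesssim1$.
For a function $\varphi$ on $(0,1]$, put
\[
 D\varphi(t):=\frac{4\varphi(t/2)-\varphi(t)}{t},\qquad t\in(0,1].
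\]

\begin{lemma}\label{lem:bias}
For $t\in(0,1]$ we have $|u(t)-\mu_At|\lesssim t^{\beta'}$ and $|Du(t)-\mu_A|\lesssim t^{\beta-1}$.
\end{lemma}

\noindent{\bf Proof.}
With $p(t):=1-\ex[\ee^{-tA}]\in[0,1-\ee^{-t}]$ we have $u(t)=p(t)+p(t)^2/2+O(t^3)$.
The inequality $|\ee^{-x}-1+x|\leq x^{\beta'}$, $x\geq0$, gives the first claim.
If $\beta>2$, then $|\ee^{-x}-1+x-x^2/2|\leq x^\beta$ gives
$u(t)=\mu_At-\sigma_A^2t^2/2+O(t^\beta)$.
The second claim follows in both cases, since $D$ maps $t$ to $1$ and $t^2$ to $0$.
\proofend

For $K\geq1$, let $m_K:=\ex[X\mid X\leq K]$, with $m_K:=0$ if $\pr(X\leq K)=0$, and
\[
 s(K):=\ex[(X-m_K)^2;X\leq K]=\min_{m\in\RR}\ex[(X-m)^2;X\leq K].
\]
The function $s$ is nondecreasing and $s(K)\leq K^2$.
It measures the spread of the regressor among generations of size at most $K$.
The next lemma says that this spread dominates the immigration noise truncated at the same level,
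whatever the shape of the tail of $B$.

\begin{lemma}\label{lem:design}
\textup{(i)} We have $\ex[B^2\wedge K^2]\lesssim1+s(K)$ for all $K\geq1$.

\noindent\textup{(ii)} There are $K_*\geq1$ and $c_*>0$, depending only on $\beta,\delta,M$, such that
\begin{equation}\label{base}
 \pr(X\leq K_*)\geq c_*,\qquad s(K_*)\geq c_* .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
(i).
We may assume $x:=K/2\geq x_1$.
Put $q:=\ex[X^2;X\leq K]$.
Since $(m_K-x_1)_+^2\,\pr(X\leq x_1)\leq s(K)$, we have $q\leq s(K)+m_K^2\lesssim1+s(K)$.
The variable $X_1-B_1$ is independent of $B_1$, and it is at most $x$ with probability at least $1/2$.
Therefore
\begin{equation}\label{small}
 \ex[B^2;B\leq x]\leq2q .
\end{equation}
By Lemma \ref{lem:bias}, there is a constant $t>0$ with $u(t)\geq3\mu_At/4$.
The exponential Markov inequality then gives
$\pr(\sum_{j\leq k}A_j^{(1)}\leq\mu_Ak/2)\leq\ee^{-ck}$ for all $k$, with a constant $c>0$.
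By stationarity, upcrossings and downcrossings of the level $x$ are equally likely, so
\begin{align*}
 \tfrac12\pr(B>x)&\leq\pr(X_0\leq x<X_1)=\pr(X_1\leq x<X_0)\\
 &\leq\pr(\mu_Ax/2<X_1\leq x)+\ee^{-cx}\leq\frac{4q}{\mu_A^2x^2}+\ee^{-cx}.
\end{align*}
Hence $K^2\pr(B>x)\lesssim1+q$, and together with \eqref{small} this proves (i).

(ii).
Choose a constant $x_2$ with $\pr(1\leq A\leq x_2)\gtrsim1$.
As $\pr(A=0)\gtrsim1$ too, we get $\min_m\ex[(A-m)^2;A\leq x_2]\gtrsim1$.
On $\{X_0\geq1\}$ we have $X_1=A_1^{(1)}+Y$, where $Y:=B_1+\sum_{j=2}^{X_0}A_j^{(1)}$, and
$(X_0,Y)$ is independent of $A_1^{(1)}$.
Further,
\[
 \pr(X_0\geq1,\,Y\leq x_1)\geq\pr(B\geq1)-\pr(X>x_1)\geq1/(2M).
\]
Conditioning on $(X_0,Y)$ shows that $s(x_1+x_2)\gtrsim1$, so $K_*=x_1+x_2$ is suitable.
\proofend

From now on $K_*\geq1$ and $c_*>0$ are any numbers satisfying \eqref{base}.
Then Lemma \ref{lem:design} yields
\begin{equation}\label{design}
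 s(K)\gtrsim1+\ex[B^2\wedge K^2],\qquad K\geq K_* .
\end{equation}

\section{Estimation of the Laplace exponent}\label{sec:laplace}

By \eqref{GWI}, we have $\ex[\ee^{-tX_i}\mid\cF_{i-1}]=\ee^{-u(t)X_{i-1}-v(t)}$.
Consequently the variables
\[
 \xi_i(t):=\exp\{u(t)X_{i-1}+v(t)-tX_i\}-1
\]
have conditional mean zero given $\cF_{i-1}$.
For $K\geq1$, let
\[
 I_K:=\{i\in\{1,\dots,n\}:X_{i-1}\leq K\},\qquad
 d_i:=X_{i-1}-\frac1{|I_K|}\sum_{j\in I_K}X_{j-1},\qquad S_K:=\sum_{i\in I_K}d_i^2 ,
\]
where $S_K:=0$ if $I_K$ is empty.
We estimate $u(t)$ by
\begin{equation}\label{uhat}
 \hu_K(t):=\argmin_{\theta\in\RR}\sum_{i\in I_K}\exp\{\theta d_i-tX_i\}
\end{equation}
if $S_K>0$, and by $0$ otherwise.
The minimizer exists and is unique, since the $d_i$ take both signs when $S_K>0$.
Their centering removes the unknown function $v$.

For an integer $\ell\geq0$ we always write $J:=2^\ell$.
Define the linear functionals $\Delta_0\varphi:=D\varphi(1)$ and, for $\ell\geq1$,
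\begin{equation}\label{Delta}
 \Delta_\ell\varphi:=D\varphi(1/J)-D\varphi(2/J)
 =J\Bigl(4\varphi\Bigl(\frac1{2J}\Bigr)-3\varphi\Bigl(\frac1J\Bigr)
   +\frac12\varphi\Bigl(\frac2J\Bigr)\Bigr).
\end{equation}
Let $T_\ell:=\{1/(2J),1/J,2/J\}\cap(0,1]$ be the set of arguments involved.
For $\ell\geq1$ the functional $\Delta_\ell$ vanishes on linear functions $t\mapsto ct$, which is
why it is insensitive to families much smaller than $J$.
Put
\[
 a_\ell:=\ex[(A/J)^2\wedge1],\qquad \ta_\ell:=\ex[(A/J)^4\wedge1],\qquad b_\ell:=\ex[(B/J)^2\wedge1],
\]
and note that
\begin{equation}\label{abounds}
 J^{-2}\lesssim a_\ell\lesssim J^{-\beta'},\qquad \ta_\ell\lesssim J^{-\beta}.
\end{equation}
In the rest of this section we fix $\ell\geq0$ and $K\geq K_*$ with $Ka_\ell\lesssim1$, and set
\begin{equation}\label{wz}
 w^2:=b_\ell+Ka_\ell\lesssim1,\qquad z^2:=J^2\bigl(b_\ell+K\ta_\ell+K^2a_\ell^2\bigr).
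\end{equation}

\begin{lemma}\label{lem:var}
On $\{X_0\leq K\}$ we have $\ex[\xi_1(t)^2\mid\cF_0]\lesssim w^2$ for $t\in T_\ell$, and
$\ex[(\Delta_\ell\xi_1)^2\mid\cF_0]\lesssim z^2$.
\end{lemma}

\noindent{\bf Proof.}
For $t,t'\in T_\ell$, on $\{X_0=k\}$,
\begin{equation}\label{cov}
 \ex[\xi_1(t)\xi_1(t')\mid\cF_0]=(1+C_A(t,t'))^k\,(1+C_B(t,t'))-1,
\end{equation}
where
\[
 C_A(t,t'):=\ee^{u(t)+u(t')}\Cov(1-\ee^{-tA},1-\ee^{-t'A}),
\]
and $C_B$ is defined in the same way from $B$ and $v$.
These covariances are nonnegative, and $1-\ee^{-tx}\leq2((x/J)\wedge1)$ for $x\geq0$.
Hence $0\leq C_A\lesssim a_\ell$ and $0\leq C_B\lesssim b_\ell$.
For $k\leq K$, the right hand side of \eqref{cov} is thus
\begin{equation}\label{cov2}
 kC_A(t,t')+O(b_\ell+K^2a_\ell^2).
\end{equation}
This proves the first claim.
It also proves the second one for $\ell=0$, where $z\geq a_0\gtrsim1$.

Let $\ell\geq1$, and write \eqref{Delta} as $\Delta_\ell\varphi=J\sum_tc_t\varphi(t)$.
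Since $\sum_tc_tt=0$, we have $|\sum_tc_t(1-\ee^{-tx})|\lesssim(x/J)^2\wedge1$ for $x\geq0$.
Also $\ee^{u(t)}=1+O(1/J)$.
Therefore, by \eqref{abounds},
\[
 \sum_{t,t'}c_tc_{t'}C_A(t,t')
 \leq\ex\Bigl[\Bigl(\sum_tc_t\ee^{u(t)}(1-\ee^{-tA})\Bigr)^2\Bigr]
 \lesssim\ta_\ell+J^{-2}a_\ell\lesssim\ta_\ell+a_\ell^2 .
\]
Summing \eqref{cov2} with the weights $J^2c_tc_{t'}$ completes the proof.
\proofend

With $s:=s(K)$ and $m:=m_K$, define
\begin{equation}\label{psi}
 \psi_i:=-\frac{(X_{i-1}-m)\1{X_{i-1}\leq K}}{s}\,\Delta_\ell\xi_i,\qquad
 \eta^2:=\frac{K^2\log(\ee K)}{ns}.
\end{equation}
The $\psi_i$ are stationary martingale differences, and Lemma \ref{lem:var} gives
$\ex[\psi_1^2]\lesssim z^2/s$.

\begin{proposition}\label{prop:level}
There is an event $\Omega$ with $\pr(\Omega^c)\lesssim\eta^2$ on which $S_K\geq ns/2$, and
\[
 \Delta_\ell\hu_K-\Delta_\ell u=\frac1n\sum_{i=1}^n\psi_i+R,\qquad\text{where}\qquad
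 \ex[|R|;\Omega]\lesssim\frac{\eta z}{\sqrt{ns}}+\frac{KJw^2}{ns}.
\]
\end{proposition}

\noindent{\bf Proof.}
The argument has three steps.

{\bf Step 1.}
We collect second moment bounds.
Let
\[
 U_1:=\sum_{i\in I_K}(X_{i-1}-m),\qquad U_2:=\sum_{i\in I_K}(X_{i-1}-m)^2-ns .
\]
Both have mean zero.
The function $g(k):=(k-m)\1{k\leq K}$ satisfies $|g|\leq K$, $\ex[g(X)^2]=s\geq c_*$ and
$\ex[g(X)^4]\leq K^2s$.
Applying Lemma \ref{lem:mix} to $g$, to $g^2$ and to the indicator of $[0,K]$, we obtain
\begin{equation}\label{U}
 \ex[U_1^2]\lesssim ns\log(\ee K),\qquad \ex[U_2^2]\lesssim nK^2s\log(\ee K),\qquad
 \Var(|I_K|)\lesssim n .
\end{equation}
For $p=0,1,2$, put $G_p(t):=\sum_{i\in I_K}(X_{i-1}-m)^p\xi_i(t)$.
These are sums of martingale differences, so by Lemma \ref{lem:var}, for $t\in T_\ell$,
\begin{equation}\label{G}
\begin{gathered}
 \ex[G_0(t)^2]\lesssim nw^2,\qquad \ex[G_1(t)^2]\lesssim nsw^2,\qquad
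 \ex[G_2(t)^2]\lesssim nK^2sw^2,\\
 \ex[(\Delta_\ell G_0)^2]\lesssim nz^2,\qquad \ex[(\Delta_\ell G_1)^2]\lesssim nsz^2 .
\end{gathered}
\end{equation}
Divide each of $|U_1|$, $|U_2|$, $|G_p(t)|$, $|\Delta_\ell G_0|$ and $|\Delta_\ell G_1|$ by the
square root of its bound in \eqref{U} or \eqref{G}, and let $\Xi$ be one plus the sum of these
at most thirteen ratios.
Then $\ex[\Xi^2]\lesssim1$.
For a small constant $\epsilon>0$, define
\[
 \Omega:=\{|I_K|\geq c_*n/2,\ \eta\,\Xi\leq\epsilon\}.
\]
Since $s\leq K^2$, we have $\eta^2\geq\log(\ee K)/n$.
So \eqref{base} and Chebyshev's inequality give $\pr(\Omega^c)\lesssim\eta^2$.
In what follows we work on $\Omega$.

{\bf Step 2.}
We linearize \eqref{uhat}.
With $\zeta:=U_1/|I_K|$ we have $d_i=X_{i-1}-m-\zeta$ and $S_K=ns+U_2-|I_K|\zeta^2$.
Hence
\begin{equation}\label{zeta}
 |\zeta|\lesssim\Xi\eta\sqrt s,\qquad |S_K-ns|\lesssim\Xi\eta\,ns,
\end{equation}
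and $ns/2\leq S_K\leq2ns$ if $\epsilon$ is small.
Fix $t\in T_\ell$.
The number $\widehat x:=\hu_K(t)-u(t)$ minimizes
\[
 \Phi(x):=\sum_{i\in I_K}\ee^{xd_i}(1+\xi_i(t)),
\]
since $\Phi(x)$ is a positive multiple of the sum in \eqref{uhat} at $\theta=u(t)+x$, with a factor
not depending on $x$.
As $\sum_{i\in I_K}d_i=0$,
\[
 F:=\Phi'(0)=G_1(t)-\zeta G_0(t),\qquad
 H:=\Phi''(0)=S_K+G_2(t)-2\zeta G_1(t)+\zeta^2G_0(t).
\]
Using $|\zeta|\lesssim\sqrt s\leq K$, we get
\begin{equation}\label{FH}
 |F|\lesssim\Xi w\sqrt{ns},\qquad |H-S_K|\lesssim\Xi Kw\sqrt{ns}\lesssim\Xi\eta\,ns .
\end{equation}
Thus, for small $\epsilon$, we have $H\geq ns/4$ and $K|F|/H\leq1/4$.
From $|d_i|\leq K$ it follows that
\[
 \ee^{-K|x|}H\leq\Phi''(x)\leq\ee^{K|x|}H,\qquad x\in\RR .
\]
In particular $\Phi''\geq H/2$ on $[-2|F|/H,\,2|F|/H]$, so this interval contains the zero
$\widehat x$ of $\Phi'$.
Then $0=\Phi'(\widehat x)=F+H\widehat x+O(KH\widehat x^{\,2})$, and by \eqref{FH},
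\begin{equation}\label{newton}
 \Bigl|\widehat x+\frac F{S_K}\Bigr|\lesssim\frac{KF^2}{H^2}+\frac{|F|\,|H-S_K|}{HS_K}
 \lesssim\Xi^2\,\frac{Kw^2}{ns}.
\end{equation}

{\bf Step 3.}
The variables $S_K$ and $\zeta$ do not depend on $t$.
Hence \eqref{newton} gives
\[
 \Delta_\ell\hu_K-\Delta_\ell u
 =-\frac{\Delta_\ell G_1-\zeta\,\Delta_\ell G_0}{S_K}+O\Bigl(\Xi^2\,\frac{KJw^2}{ns}\Bigr).
\]
By \eqref{zeta}, the first term on the right differs from
$-\Delta_\ell G_1/(ns)=n^{-1}\sum_i\psi_i$ by $O(\Xi^2\eta z/\sqrt{ns})$.
Taking expectations proves the statement.
\proofend

\section{From Laplace exponents to the offspring mean}\label{sec:multi}

We have $\sum_{\ell=0}^L\Delta_\ell u=Du(2^{-L})$, which is close to $\mu_A$ by Lemma \ref{lem:bias}.
We estimate each term of this sum with its own truncation level $K_\ell\geq K_*$:
\begin{equation}\label{est}
 \hmu_n:=\sum_{\ell=0}^L\Delta_\ell\hu_{K_\ell}.
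\end{equation}
Suppose that the levels are deterministic and $K_\ell a_\ell\lesssim1$.
We attach the index $\ell$ to the objects $s,w,z,\eta,\psi_i$ of Section \ref{sec:laplace} formed with
$K=K_\ell$.
Let $V_\ell$ be any numbers with $z_\ell^2/s_\ell\lesssim V_\ell$, so that
\begin{equation}\label{mart}
 \ex\Bigl[\Bigl(\frac1n\sum_{i=1}^n\psi_{\ell,i}\Bigr)^2\Bigr]=\frac{\ex[\psi_{\ell,1}^2]}n
 \lesssim\frac{V_\ell}n .
\end{equation}
Intersecting the events of Proposition \ref{prop:level}, we obtain an event $\Omega_n$ with
$\pr(\Omega_n^c)\lesssim\sum_{\ell\leq L}\eta_\ell^2$, and
\begin{gather}
 \hmu_n-\mu_A=\frac1n\sum_{i=1}^n\sum_{\ell=0}^L\psi_{\ell,i}+R_n,\label{dec}\\
 \ex[|R_n|;\Omega_n]\lesssim
 \sum_{\ell=0}^L\Bigl(\eta_\ell\sqrt{\frac{V_\ell}n}+\frac{K_\ell2^\ell w_\ell^2}{ns_\ell}\Bigr)
 +2^{-L(\beta-1)}.\label{rem}
\end{gather}
By Markov's inequality, $(r_n)$ is attainable once we show that
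$\ex[|\hmu_n-\mu_A|;\Omega_n]\lesssim r_n$ and $\pr(\Omega_n)\to1$, uniformly on the class.

The first lemma prepares the cases with $\beta\geq1+\alpha$.

\begin{lemma}\label{lem:rootn}
Let $\alpha\in(1,2)$, $\beta\in[1+\alpha,3]$ and $\delta=1$, and assume that
\begin{equation}\label{growth}
 s(K)\gtrsim(K/J)^{2-\alpha}J^2b_\ell\qquad\text{for all $\ell\geq0$ and $K\geq K_*\vee J$.}
\end{equation}
Let $L=\lfloor\log_4n\rfloor$ and $K_*\vee2^\ell\leq K_\ell\lesssim2^{\ell+\sqrt\ell}$.
Then one can take
\begin{equation}\label{V}
 V_\ell=(J/K_\ell)^{2-\alpha}+K_\ell^{\alpha-1}J^2\,\ta_\ell+K_\ell^\alpha J^{-2},
\end{equation}
and we have $\pr(\Omega_n)\to1$ and
$\ex[|R_n|;\Omega_n]=o\bigl(n^{-1/2}(1+\sum_{\ell\leq L}V_\ell)^{1/2}\bigr)$.
If $\beta>1+\alpha$ and $K_\ell=K_*\vee2^{\ell+\sqrt\ell}$, then
$\sum_{\ell\geq0}\sqrt{V_\ell}\lesssim1$.
\end{lemma}

\noindent{\bf Proof.}
Since $\beta>2$, we have $a_\ell\lesssim J^{-2}$, and so $K_\ell a_\ell\lesssim1$.
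Taking $\ell=0$ in \eqref{growth} gives $s(K)\gtrsim K^{2-\alpha}$ for $K\geq K_*$.
With \eqref{wz} and \eqref{growth}, this justifies \eqref{V}.
As $K_\ell\leq n^{1/2+o(1)}$ for $\ell\leq L$,
\[
 \sum_{\ell\leq L}\eta_\ell^2\lesssim\frac1n\sum_{\ell\leq L}K_\ell^\alpha\log(\ee K_\ell)
 \leq n^{\alpha/2-1+o(1)}\to0 .
\]
The Cauchy--Schwarz inequality now handles the terms $\eta_\ell\sqrt{V_\ell/n}$ in \eqref{rem}.
Next, $Jb_\ell\leq\mu_B\leq M$, so $Jw_\ell^2\lesssim K_\ell/J$ and
\[
 \sum_{\ell\leq L}\frac{K_\ell Jw_\ell^2}{ns_\ell}\lesssim\sum_{\ell\leq L}\frac{K_\ell^\alpha}{nJ}
 \leq n^{(\alpha-3)/2+o(1)}=o(n^{-1/2}).
\]
The last term of \eqref{rem} is of order $n^{-(\beta-1)/2}=o(n^{-1/2})$.
Finally, for $K_\ell=K_*\vee2^{\ell+\sqrt\ell}$, \eqref{abounds} gives
\[
 V_\ell\lesssim2^{-(2-\alpha)\sqrt\ell}+2^{-(\beta-1-\alpha)\ell+(\alpha-1)\sqrt\ell}
 +2^{-(2-\alpha)\ell+\alpha\sqrt\ell},
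\]
and the square roots are summable when $\beta>1+\alpha$.
\proofend

\begin{proposition}\label{prop:upperP}
For all $\alpha\in(1,2)$, $\beta>1$ and $M\geq2$, the rate $r_n(\alpha,\beta)$ is attainable on
$\cP(\alpha,\beta,M)$.
\end{proposition}

\noindent{\bf Proof.}
We may assume $\beta\leq3$.
The tail bounds on $B$ and \eqref{design} give
\begin{equation}\label{Pbounds}
 b_\ell\lesssim J^{-\alpha},\qquad s(K)\gtrsim K^{2-\alpha},\quad K\geq K_* .
\end{equation}
In particular, \eqref{growth} holds.

{\bf Step 1.}
Let $\beta>1+\alpha$.
With $L=\lfloor\log_4n\rfloor$ and $K_\ell=K_*\vee2^{\ell+\sqrt\ell}$, the claim follows from
\eqref{mart}, \eqref{dec} and Lemma \ref{lem:rootn}.

{\bf Step 2.}
Let $\beta=1+\alpha$.
Take $L=\lfloor\log_4n\rfloor$ and $K_\ell=K_*(\ell+1)2^\ell$, with $V_\ell$ as in \eqref{V}.
Summing geometric series gives $\sum_{\ell\geq0}2^{\ell\beta}((A/2^\ell)^4\wedge1)\lesssim A^\beta$,
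so $\sum_\ell2^{\ell\beta}\,\ta_\ell\lesssim1$.
Hence
\begin{equation}\label{sumV}
 \sum_{\ell\leq L}V_\ell\lesssim\sum_{\ell\leq L}(\ell+1)^{\alpha-2}
 +(L+1)^{\alpha-1}\sum_{\ell\leq L}2^{\ell\beta}\,\ta_\ell+1\lesssim(\log n)^{\alpha-1}.
\end{equation}
We next show that different scales are nearly orthogonal.
Let $\ell\leq j$.
Since $0\leq m_K\leq\ex[X]\lesssim1$ and $s_\ell\geq c_*$,
\[
 \ex\bigl[|X-m_{K_\ell}|\,|X-m_{K_j}|;X\leq K_\ell\bigr]
 \leq s_\ell+|m_{K_\ell}-m_{K_j}|\sqrt{s_\ell}\lesssim s_\ell .
\]
By \eqref{wz} and \eqref{Pbounds}, $z_\ell^2\lesssim K_\ell^{2-\alpha}V_\ell$.
Therefore Lemma \ref{lem:var} and the conditional Cauchy--Schwarz inequality yield
\[
 |\ex[\psi_{\ell,1}\psi_{j,1}]|\lesssim\frac{z_\ell z_j}{s_j}
 \lesssim\sqrt{V_\ell V_j}\,\Bigl(\frac{K_\ell}{K_j}\Bigr)^{1-\alpha/2}
 \leq(V_\ell+V_j)\,2^{-(j-\ell)(1-\alpha/2)}.
\]
So the martingale term in \eqref{dec} has variance $O(n^{-1}\sum_{\ell\leq L}V_\ell)$.
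The claim follows from \eqref{sumV} and Lemma \ref{lem:rootn}.

{\bf Step 3.}
Let $\beta<1+\alpha$, and put
\begin{equation}\label{chi}
 \rho:=\alpha\wedge\beta,\qquad \gamma:=\beta-\rho\in[0,1),\qquad \chi:=\rho+\alpha\gamma .
\end{equation}
Then $r_n(\alpha,\beta)=n^{-(\beta-1)/\chi}$.
Take $L=\lfloor\chi^{-1}\log_2n\rfloor$ and $K_\ell=K_*J^\gamma$, so that
$2^{-L(\beta-1)}\asymp r_n(\alpha,\beta)$ and $K_\ell a_\ell\lesssim J^{\gamma-\beta'}\leq1$.
We have $2(\beta'-\gamma)\geq\rho$, because the left hand side equals $2\rho$ if $\beta\leq2$ and
exceeds $2$ otherwise.
Thus
\[
 z_\ell^2\lesssim J^{2-\alpha}+J^{2+\gamma-\beta}+J^{2+2\gamma-2\beta'}\lesssim J^{2-\rho},
\]
and we can take $V_\ell=J^{2-\rho-(2-\alpha)\gamma}=J^{\chi-2(\beta-1)}$.
This exponent is $2-\beta$ if $\beta\leq\alpha$, and $(2-\alpha)(1-\gamma)$ otherwise.
It is positive in both cases, so
\[
 \sum_{\ell\leq L}\sqrt{V_\ell/n}\lesssim\sqrt{V_L/n}\leq2^{-L(\beta-1)}.
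\]
Further, $Jw_\ell^2\lesssim K_\ell$, whence $K_\ell Jw_\ell^2/(ns_\ell)\lesssim\eta_\ell^2$.
Since $\rho>\beta-1$,
\[
 \sum_{\ell\leq L}\eta_\ell^2\lesssim L^2\,\frac{2^{L\alpha\gamma}}n\leq L^22^{-L\rho}
 =o\bigl(2^{-L(\beta-1)}\bigr).
\]
Now \eqref{mart}--\eqref{rem} give the claim.
\proofend

Without tail assumptions on $B$, the levels have to be chosen from the data.
Two candidates per scale turn out to be enough.

\begin{proposition}\label{prop:upperQ}
On $\cQ(\beta,\delta,M)$, the rate $n^{-2(\beta-1)/(3\beta-1)}$ is attainable if $1<\beta<3$, and
the rate $n^{-1/2}\log n$ is attainable if $\beta\geq3$.
\end{proposition}

\noindent{\bf Proof.}
We may assume $\beta\leq3$.
Put $L=\lfloor\frac2{3\beta-1}\log_2n\rfloor$ and $\theta_\ell:=J^{(3-\beta)/2}\in[1,J]$.
We use \eqref{est} with
\[
 K_\ell:=\begin{cases}K_*J, & \text{if }S_{K_*J}\geq n\theta_\ell,\\ K_*, & \text{otherwise.}\end{cases}
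\]
Write $s_\ell^+:=s(K_*J)$.
By \eqref{design}, $J^2b_\ell\lesssim s_\ell^+$.
Call the first option \emph{good} if $s_\ell^+\geq\theta_\ell/4$, and the second one good if
$s_\ell^+\leq2\theta_\ell$.
These conditions are deterministic, and at least one of them holds.

{\bf Step 1.}
We apply Proposition \ref{prop:level} to each good option $K$, which is allowed since
$Ka_\ell\lesssim J^{1-\beta'}\leq1$.
For the first option, $s=s_\ell^+\gtrsim\theta_\ell$ and
\[
 z^2\lesssim s_\ell^++J^{3-\beta}+J^{4-2\beta'}\lesssim s_\ell^++\theta_\ell^2 .
\]
For the second option, $s\geq c_*$ and
$z^2\lesssim s_\ell^++J^{2-\beta}+J^{2-2\beta'}\lesssim\theta_\ell$.
Using also $w\lesssim1$, we find in both cases that
\[
 \frac{z^2}s\lesssim\theta_\ell,\qquad \frac{KJw^2}{ns}\lesssim\frac{J^2}{n\theta_\ell},\qquad
 \eta^2\lesssim\varepsilon_\ell:=\frac{J^2\log(\ee J)}{n\theta_\ell}.
\]
Since $J^2/\theta_\ell=J^{(1+\beta)/2}$ and $2^{L(3\beta-1)/2}\leq n$, we have
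\begin{equation}\label{Qsums}
 \sum_{\ell\leq L}\frac{J^2}{n\theta_\ell}\lesssim2^{-L(\beta-1)},\qquad
 \sum_{\ell\leq L}\varepsilon_\ell\lesssim L\,2^{-L(\beta-1)}\to0 .
\end{equation}
Thus, for large $n$, every good option satisfies
\begin{equation}\label{good}
 \ex\bigl[|\Delta_\ell\hu_K-\Delta_\ell u|;\Omega\bigr]\lesssim
 \sqrt{\frac{\theta_\ell}n}+\frac{J^2}{n\theta_\ell},\qquad \pr(\Omega^c)\lesssim\varepsilon_\ell .
\end{equation}

{\bf Step 2.}
We check that a good option is selected.
If $s_\ell^+>2\theta_\ell$, then the first option is good, and on its event $\Omega$ we have
$S_{K_*J}\geq ns_\ell^+/2>n\theta_\ell$.
If $s_\ell^+<\theta_\ell/4$, then the second option is good.
Since $S_{K_*J}\leq ns_\ell^++U_2$, with $U_2$ formed at the level $K_*J$, \eqref{U} and Chebyshev's
inequality give $\pr(S_{K_*J}\geq n\theta_\ell)\lesssim\varepsilon_\ell$.
In the remaining case both options are good.

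By \eqref{Qsums}, with probability tending to one, the events $\Omega$ of all good options occur and
only good options are selected.
Call this event $\Omega_n'$.
Summing \eqref{good} over all good options and using Lemma \ref{lem:bias}, we obtain
\[
 \ex[|\hmu_n-\mu_A|;\Omega_n']\lesssim\sum_{\ell\leq L}\sqrt{\theta_\ell/n}+2^{-L(\beta-1)}.
\]
If $\beta<3$, the sum is geometric and is $O(2^{-L(\beta-1)})$.
If $\beta=3$, it equals $(L+1)n^{-1/2}$.
As $2^{-L(\beta-1)}\asymp n^{-2(\beta-1)/(3\beta-1)}$, the proof is complete.
\proofend

\section{Hiding offspring in the immigration}\label{sec:lower}

For $\nu:\NN\to[0,\infty)$ with $\sum_yy\nu(y)<\infty$, let $\CP(\nu)$ be the compound Poisson law of
$Y=\sum_yyN_y$, where the $N_y$ are independent Poisson variables with means $\nu(y)$.
Its mean is $\sum_yy\nu(y)$ and its variance is $\sum_yy^2\nu(y)$.
The identity $\ex[Y^\beta]=\sum_yy\nu(y)\ex[(Y+y)^{\beta-1}]$ and H\"older's inequality, applied first
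to finitely supported $\nu$, give
\begin{equation}\label{CPmom}
 \ex[Y^\beta]\lesssim\sum_yy^\beta\nu(y)+\Bigl(\sum_yy\nu(y)\Bigr)^\beta,\qquad\beta>1 .
\end{equation}

We compare two models with the same immigration law $\CP(\nu_B)$ and with offspring laws
$\CP(\nu_0)$ and $\CP(\nu_1)$, where $\nu_1=\nu_0+h$, $h\geq0$, and $\nu_B>0$ on the support of $h$.
Their offspring means differ by $\bar h:=\sum_yyh(y)$.
Define
\[
 Q(K):=(K\wedge1)+\sum_y(y^2\wedge Ky)\,\nu_B(y),\qquad
 \cI:=\sum_{y:\,h(y)>0}\frac{h(y)^2}{\nu_B(y)}\,Q\Bigl(\frac{\nu_B(y)}{\nu_1(y)}\Bigr).
\]

\begin{lemma}\label{lem:TV}
Assume that $\sum_yy\nu_1(y)\leq1/2$, $\sum_yy^2\nu_0(y)\lesssim1$ and $\sum_yy\nu_B(y)\lesssim1$.
Then the total variation distance between the laws $P_0$ and $P_1$ of $(X_0,\dots,X_n)$ in the two
models is $O(\bar h+\sqrt{n\cI})$.
\end{lemma}

\noindent{\bf Proof.}
First we show that, in model $0$,
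\begin{equation}\label{XQ}
 \ex[X^2\wedge KX]\lesssim Q(K),\qquad K>0 .
\end{equation}
For $K\leq1$ this follows from $\ex[X]\lesssim1$.
For $K>1$, write the immigration as $B'+B''$, where $B'$ collects the jumps of size at most $K$.
Let $X=X'+X''$ be the corresponding decomposition of the population according to ancestry.
Then $\ex[X']\lesssim1$, and
\[
 \Var(X')=\frac{\sigma_A^2\ex[X']+\Var(B')}{1-\mu_A^2}\lesssim1+\sum_{y\leq K}y^2\nu_B(y),\qquad
 \ex[X'']\leq2\sum_{y>K}y\nu_B(y).
\]
Since $X^2\wedge KX\leq4(X')^2+2KX''$, we get \eqref{XQ}.

In model $j$, the transition law from the state $k$ is $\CP(k\nu_j+\nu_B)$.
The Kullback--Leibler divergence of a Poisson law with mean $x$ from one with mean $x'$ is at most
$(x-x')^2/x'$, and divergence does not increase under measurable maps.
So the divergence of the transition law of model $0$ from that of model $1$ is at most
\[
 \sum_{y:\,h(y)>0}\frac{k^2h(y)^2}{k\nu_1(y)+\nu_B(y)}
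 \leq\sum_{y:\,h(y)>0}\frac{h(y)^2}{\nu_B(y)}\Bigl(k^2\wedge\frac{\nu_B(y)}{\nu_1(y)}\,k\Bigr).
\]
Let $P'$ be the law of the chain with the initial distribution of model $0$ and the transitions of
model $1$.
By the chain rule, stationarity and \eqref{XQ}, the divergence of $P_0$ from $P'$ is $O(n\cI)$.
Pinsker's inequality bounds their total variation distance by $O(\sqrt{n\cI})$.

The distance between $P'$ and $P_1$ equals that between the two stationary distributions.
Adding an independent $\CP(h)$ variable to each offspring number couples the stationary variables
so that the second is at least the first.
They are integer-valued, so they differ with probability at most the difference of their means,
which is at most $4\mu_B\bar h$.
\proofend

\begin{proposition}\label{prop:lower}
Let $\alpha\in(1,2)$, $\beta>1$ and $\delta\in(0,1]$, and let $M$ be large enough in terms of
$\alpha$ and $\beta$.
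\begin{itemize}
 \item[\textup{(i)}] The sequence $r_n(\alpha,\beta)$ is a lower bound on $\cP(\alpha,\beta,M)$.
 \item[\textup{(ii)}] On $\cQ(\beta,\delta,M)$, the sequence $n^{-2(\beta-1)/(3\beta-1)}$ is a lower
  bound if $\beta<3$, and $n^{-1/2}(\log\log n)^{1/2}$ is a lower bound if $\beta\geq3$.
\end{itemize}
Both statements remain true if the estimator may depend on the law of $B$.
\end{proposition}

\noindent{\bf Proof.}
In each case we construct two models with a common immigration law, depending on a small constant
$\epsilon>0$, such that $n\cI\lesssim\epsilon^2$ and $\bar h\to0$.
For large $n$ they satisfy the assumptions of Lemma \ref{lem:TV} and
$\sum_yy^\beta\nu_1(y)\lesssim1$, with constants independent of $\epsilon$, and their offspring means lie in
$[1/4,1/2]$.
By \eqref{CPmom}, condition \eqref{condA} then holds for large $M$.
For small $\epsilon$ and large $n$, the distance in Lemma \ref{lem:TV} is at most $1/2$.
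Any estimator then has an error of at least $\bar h/2$, with probability at least $1/4$, in one of
the two models.
So it is enough to make $\bar h$ of the required order.
Put $\nu_*(y):=\frac14\1{y=1}$.

(i).
Let $\nu_B(y):=y^{-1-\alpha}$.
Then $\pr(B>x)\asymp x^{-\alpha}$ for $x\geq1$.
Indeed, a single jump larger than $x$ has probability of this order, and the sum of the other jumps
has second moment $O(x^{2-\alpha})$.
Moreover $Q(K)\lesssim K\wedge K^{2-\alpha}$.

If $\beta<1+\alpha$, take $\chi$ from \eqref{chi}, $J:=\lceil(n/\epsilon^2)^{1/\chi}\rceil$, and
\begin{equation}\label{block}
 \nu_0:=\nu_*,\qquad h(y):=J^{-1-\beta}\1{J<y\leq2J}.
\end{equation}
Then $\bar h\asymp J^{1-\beta}$ and
$\cI\lesssim J^{\alpha-2\beta}Q(J^{\beta-\alpha})\lesssim J^{-\chi}\leq\epsilon^2/n$.

If $\beta=1+\alpha$, take $J:=n^{1/4}$, $\Lambda:=\log J$,
$t:=\epsilon n^{-1/2}\Lambda^{(\alpha-3)/2}$, and
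\[
 \nu_0(y):=\nu_*(y)+\Lambda^{-1}y^{-1-\beta}\1{2\leq y\leq J},\qquad h(y):=ty^{-2}\1{2\leq y\leq J}.
\]
As $t\Lambda J^\alpha\to0$, we have $h\leq\nu_0$ for large $n$, so $\sum_yy^\beta\nu_1(y)\lesssim1$.
On the support of $h$ we have $\nu_B(y)/\nu_1(y)\leq\Lambda y$.
Hence
\[
 \cI\lesssim t^2\sum_{2\leq y\leq J}y^{\alpha-3}(\Lambda y)^{2-\alpha}\lesssim t^2\Lambda^{3-\alpha}
 =\frac{\epsilon^2}n,\qquad
 \bar h\asymp t\Lambda=\epsilon n^{-1/2}\Lambda^{(\alpha-1)/2}.
\]

If $\beta>1+\alpha$, take $\nu_0:=\nu_*$ and $h(y):=\epsilon n^{-1/2}\1{y=1}$.
Then $\cI\lesssim\epsilon^2/n$ and $\bar h=\epsilon n^{-1/2}$.

(ii).
In both constructions below, $\ex[B^\delta]\leq\mu_B\lesssim1$ and $\pr(B\geq1)\geq1-\ee^{-1}$.
If $\beta<3$, use \eqref{block} with $J:=\lceil(n/\epsilon^2)^{2/(3\beta-1)}\rceil$, and let
\[
 \nu_B(y):=\1{y=1}+J^{-(3+\beta)/2}\1{J<y\leq2J}.
\]
On the support of $h$ we have $\nu_B/\nu_1=J^{(\beta-1)/2}$, and $Q(J^{(\beta-1)/2})\lesssim1$.
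Therefore
\[
 \cI\lesssim J\cdot J^{-2-2\beta}\cdot J^{(3+\beta)/2}=J^{-(3\beta-1)/2}\leq\epsilon^2/n,\qquad
 \bar h\asymp J^{1-\beta}.
\]

If $\beta\geq3$, take $\nu_B(y):=y^{-3}$, so that $Q(K)\lesssim\log(\ee+K)$.
With $J:=n^{1/(2\beta)}$ and $t:=\epsilon(n\log\log n)^{-1/2}$, let
\[
 \nu_0(y):=\nu_*(y)+y^{-2-\beta}\1{y\geq3},\qquad h(y):=\frac t{y^2\log y}\1{3\leq y\leq J}.
\]
For large $n$ we have $tJ^\beta\leq1$, so $h\leq\nu_0$.
On the support of $h$ we have $\nu_B(y)/\nu_1(y)\leq y^{\beta-1}$.
Thus
\[
 \cI\lesssim\sum_{3\leq y\leq J}\frac{t^2}{y\log y}\lesssim\frac{\epsilon^2}n,\qquad
 \bar h\asymp t\log\log n=\epsilon n^{-1/2}(\log\log n)^{1/2},
\]
which finishes the proof.
\proofend

\section{On the optimal rates of estimation}\label{sec:main}

We are ready to state the main results.

\begin{theorem}\label{th:P}
For every $\alpha\in(1,2)$ and $\beta>1$, and for all sufficiently large $M$, the minimax rate for
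estimating $\mu_A$ on $\cP(\alpha,\beta,M)$ is $r_n(\alpha,\beta)$, given in \eqref{rate}.
The rate is the same whether the law of $B$ is known or not.
\end{theorem}

\noindent{\bf Proof.}
Combine Proposition \ref{prop:upperP} with part (i) of Proposition \ref{prop:lower}.
\proofend

\begin{theorem}\label{th:Q}
Let $\delta\in(0,1]$ and $\beta>1$, and let $M$ be sufficiently large.
If $\beta<3$, the minimax rate for estimating $\mu_A$ on $\cQ(\beta,\delta,M)$ is
$n^{-2(\beta-1)/(3\beta-1)}$.
If $\beta\geq3$, then $n^{-1/2}\log n$ is attainable and $n^{-1/2}(\log\log n)^{1/2}$ is a lower bound.
\end{theorem}

\noindent{\bf Proof.}
Combine Proposition \ref{prop:upperQ} with part (ii) of Proposition \ref{prop:lower}.
\proofend

\begin{remark}
Suppose, exactly as in \cite{BBKPP}, that $\sigma_A^2<\infty$ and that $B$ is regularly varying with tail
index $\alpha\in(1,2)$.
Then \eqref{Pbounds} holds up to the factors $J^\epsilon$ and $K^{-\epsilon}$, for each $\epsilon>0$.
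This changes each bound in Step 3 of the proof of Proposition \ref{prop:upperP}, taken with $\beta=2$,
by a factor $n^{O(\epsilon)}$.
So the estimator used there has error $O_\pr(n^{-1/(\alpha(3-\alpha))+\epsilon})$ for every $\epsilon>0$.
Since $3-\alpha<2$, it improves on the CLS estimator by a power of $n$ throughout the setting
of \cite{BBKPP}.
\proofend
\end{remark}

For the last result, let $\kappa_n$ be the second smallest of the distinct values among
$X_0,\dots,X_{n-1}$, with $\kappa_n:=1$ if these are all equal.
Define
\begin{equation}\label{free}
 \hmu_n^{\,*}:=\sum_{\ell=0}^{\lfloor\log_4n\rfloor}\Delta_\ell\hu_{K_\ell},\qquad
 K_\ell:=\kappa_n\vee2^{\ell+\sqrt\ell}.
\end{equation}
This estimator depends on the data only.
Computing it takes $O(\log n)$ convex minimizations in one variable.

\begin{theorem}\label{th:CLT}
Suppose that $\mu_A\in(0,1)$, that $B$ is regularly varying with tail index $\alpha\in(1,2)$, and that
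$\ex[A^\beta]<\infty$ for some $\beta>1+\alpha$.
\begin{itemize}
 \item[\textup{(i)}] We have $\sqrt n\,(\hmu_n^{\,*}-\mu_A)\dto\cN(0,\tau^2)$ as $n\to\infty$, where
  \[ 0<\frac{\sigma_A^2(1-\mu_A)}{\mu_B}\leq\tau^2<\infty . \]
 \item[\textup{(ii)}] Fix an integer $q\geq2$ and put $n':=\lfloor n/q\rfloor$.
  For $j=1,\dots,q$, compute \eqref{free} from the block $X_{(j-1)n'},\dots,X_{jn'}$.
  Let $\bar\mu_n$ and $\varsigma_n^2$ be the sample mean and the unbiased sample variance of these $q$
  estimates.
  Then $\sqrt q\,(\bar\mu_n-\mu_A)/\varsigma_n$ converges in distribution to Student's law with $q-1$
  degrees of freedom, and $\varsigma_n=O_\pr(n^{-1/2})$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.}
We may assume $\beta\leq3$.
The model belongs to $\cQ(\beta,1,M)$ for some $M$, and constants may now depend on the model.

{\bf Step 1.}
We derive a martingale expansion.
By Lemma \ref{lem:design}, the support of $X$ has at least two points.
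Let $\kappa$ be its second smallest point.
Then \eqref{base} holds with $K_*=\kappa$ and some $c_*>0$.
By ergodicity, almost surely $\kappa_n=\kappa$ for all large $n$.
So we may replace the levels in \eqref{free} by $K_\ell=\kappa\vee2^{\ell+\sqrt\ell}$.

Choose $\alpha'\in(\alpha,\beta-1)$, and note that $\alpha'<2$.
The function $x\mapsto\ex[B^2\wedge x^2]=\int_0^x2y\,\pr(B>y)\,\dd y$ is positive, continuous and
regularly varying with index $2-\alpha$.
By Potter's bounds, see \cite[Theorem 1.5.6 and Proposition 1.5.8]{BGT},
\[
 \ex[B^2\wedge K^2]\gtrsim(K/J)^{2-\alpha'}\,\ex[B^2\wedge J^2],\qquad K\geq J\geq1 .
\]
In view of \eqref{design}, this is \eqref{growth} with $\alpha'$ in place of $\alpha$.
By Lemma \ref{lem:rootn}, the series $\Psi_i:=\sum_{\ell\geq0}\psi_{\ell,i}$ converges in $L_2$.
Its sums $\Psi_i$ form a stationary ergodic sequence of martingale differences.
The same lemma, \eqref{mart} and \eqref{dec} give
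\begin{equation}\label{linear}
 \sqrt n\,(\hmu_n^{\,*}-\mu_A)=\frac1{\sqrt n}\sum_{i=1}^n\Psi_i+o_\pr(1).
\end{equation}

{\bf Step 2.}
We bound $\tau^2:=\ex[\Psi_1^2]<\infty$ from below.
Let $W:=\sum_{j=1}^{X_0}(A_j^{(1)}-\mu_A)$, so that $\ex[W^2]=\sigma_A^2\ex[X]$.
Here $\sigma_A^2>0$, since $A$ is integer-valued and $\mu_A\in(0,1)$.
As $u'(t)=\ex[A\ee^{-tA}]/\ex[\ee^{-tA}]$, we have
\[
 \ex[\xi_1(t)W\mid\cF_0]=X_0\,(u'(t)-\mu_A).
\]
Since $\ex[(X-m_K)X;X\leq K]=s(K)$, it follows from \eqref{psi} that
$\ex[\psi_{\ell,1}W]=\Delta_\ell(\mu_A-u')$.
Now $\mu_A-u'(t)=\sigma_A^2t+o(t)$ as $t\downarrow0$, so
\[
 \ex[\Psi_1W]=\lim_{L\to\infty}D(\mu_A-u')(2^{-L})=\sigma_A^2 .
\]
The Cauchy--Schwarz inequality gives $\tau^2\geq\sigma_A^2/\ex[X]=\sigma_A^2(1-\mu_A)/\mu_B$.

{\bf Step 3.}
Partial sums of stationary ergodic martingale differences with finite positive variance satisfy the
functional central limit theorem, see Billingsley \cite[Theorem 23.1]{Bi}.
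With \eqref{linear}, this proves (i).
By stationarity, \eqref{linear} holds on each of the $q$ blocks.
Hence the $q$ errors, multiplied by $\sqrt{n'}$, converge jointly to independent $\cN(0,\tau^2)$
variables, and (ii) follows from the continuous mapping theorem.
\proofend

\begin{remark}
If the immigrants were counted separately, one could estimate $\mu_A$ by
$\sum_i(X_i-B_i)/\sum_iX_{i-1}$, whose asymptotic variance is the lower bound for $\tau^2$ in
Theorem \ref{th:CLT}.
So for $\beta>1+\alpha$, not observing the immigrants costs only a constant factor.
For $\alpha<\beta<1+\alpha$, Theorem \ref{th:P} shows that it costs a power of $n$ in comparison with the
rate $n^{-(\beta'-1)/\beta'}$ of that ratio estimator.
\proofend
\end{remark}

\appendix

\section{A variance bound for additive functionals}\label{app:var}

\begin{lemma}\label{lem:mix}
Let the model belong to $\cQ(\beta,\delta,M)$.
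If a function $g$ satisfies $\ex[g(X)^2]\leq\omega^2$ and $|g|\leq\omega\Lambda$ with some $\omega>0$ and
$\Lambda\geq1$, then
\[
 \Var\Bigl(\sum_{i=1}^ng(X_{i-1})\Bigr)\lesssim n\omega^2\log(\ee\Lambda).
\]
\end{lemma}

\noindent{\bf Proof.}
For $j\geq1$, write $X_j=X_j'+X_j''$, where $X_j'$ counts the descendants of the individuals present at
time $0$.
Then $X_j''$ is independent of $X_0$, and by \eqref{Xdelta},
\[
 \pr(X_j'>0)\leq\ex[1\wedge\mu_A^jX_0]\leq\mu_A^{j\delta}\,\ex[X^\delta]\lesssim\mu_A^{j\delta}.
\]
Consequently,
\[
 |\Cov(g(X_0),g(X_j))|=|\Cov(g(X_0),g(X_j)-g(X_j''))|
 \leq2\omega^2\Lambda\,\pr(X_j'>0)^{1/2}\lesssim\omega^2\Lambda\,\mu_A^{j\delta/2}.
\]
The covariance is also at most $\omega^2$ in absolute value.
Since $\sum_{j\geq0}(1\wedge\Lambda\mu_A^{j\delta/2})\lesssim\log(\ee\Lambda)$, the statement follows.
\proofend

\end{document}
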